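# Freezing and Duality in Logarithmically Correlated Landscapes of Any Finite Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a particle at equilibrium in a logarithmically correlated Gaussian potential in $N$-dimensional Euclidean space, for arbitrary finite $N$. On a tree, the distribution of the free energy is described by a travelling wave whose shape depends on temperature only through the front velocity $c=\beta+1/\beta$. We prove that the Euclidean generating function is likewise, after a shift, an infinitely differentiable function of $c$, up to and including the freezing point $c=2$. This establishes the duality $\beta\to1/\beta$ to all orders at the transition, in every dimension and without an exact solution. It yields infinitely many universal identities for the cumulants of the free energy. For example, the variance always reaches the transition with slope $\pi^2/3$. We also find the singularity of the finite part of the mean free energy. Two appendices contain auxiliary Gaussian estimates.

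## 1. Introduction

A logarithmically correlated potential is one of the simplest settings in which multifractality and a glass transition appear together. The lectures [1] compute the leading term of its free energy in two solvable situations: on a tree and in infinite dimension. On the tree [2] one learns more. The generating function of the partition function is a travelling wave, and the equation for its profile contains the temperature only through the velocity

$$c=\beta+1/\beta .$$

Freezing sets in when $c$ reaches its minimum. For a Euclidean potential in finite dimension such an equation is available only as an approximation [3]. Our aim is to show that its consequence, regular dependence on $c$, is nevertheless exact.

Let $D\subset\mathbb R^N$ be bounded, open and convex. Take a centred Gaussian potential with covariance

$$K(x,y)=-2N\ln|x-y|+f(x,y),\tag{1}$$

where $f$ is smooth near $\bar D\times\bar D$. In these units $\beta_c=1$. We assume that $K$ is non-degenerate: its quadratic form is strictly positive on nonzero elements of $H^{-N/2}$ supported in $\bar D$. Examples are the pure logarithm of [1] with a large enough additive constant, and the free field of a planar domain containing $\bar D$.

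Put $\ell_t=e^{-t/N}$ and $k=\theta*\theta$, where $\theta\propto(1-4|x|^2)_+^{N+4}$ and $k(0)=1$. Let $X_t$ be the centred Gaussian field with

$$\mathbb E X_t(x)X_s(y)=2\int_0^{t\wedge s}k\big((x-y)/\ell_r\big)\,dr .\tag{2}$$

Appendix A shows that, in a suitable unit of length, the potential is the limit of $V_t=-(Y+X_t)$. Here $Y$ is independent of $X$, and its norm $\|Y\|=\sup|Y|+\mathrm{Lip}\,Y$ has Gaussian tails. Nothing else about $Y$ is used, so it may also contain a deterministic Lipschitz potential. The parameter $t$ plays the role of $\ln M$ in [1].

For $\beta<1$ the measures $e^{\beta X_t-\beta^2t}dx$ converge to the multiplicative chaos $m_\beta$, which is continuous in probability in $\beta$ [5,6]. Write

$$Z_\beta(\varphi)=\int_De^{\beta\varphi}\,dm_\beta .$$

The free energy associated with $e^t\int_De^{-\beta V_t}dx$ is then $-ct+F_\beta+o(1)$, where $F_\beta=-\beta^{-1}\ln Z_\beta(Y)$. Our object is the generating functional

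$$W(c,\varphi)=\mathbb E\exp\{-e^{\beta x_\beta}Z_\beta(\varphi)\},\tag{3}$$

with the front position $x_\beta$ fixed by $W(c,0)=1/2$. The Euclidean counterpart of the wave profile is $G(c,x)=\mathbb E\,W(c,Y-x)$.

We need one theorem about the critical point ([7, Theorem 3.1], [8, Theorem 1.9 and Appendix C]). It applies to logarithmic kernels with a correction in $H^s_{\rm loc}$, $s>N$, and so to (2). As $\beta\uparrow1$, the measure $m_\beta/(1-\beta)$ converges weakly in probability to a locally finite measure $m'$ of full support, a multiple of the critical chaos.

**Theorem 1.** *For every $N\ge1$ and every bounded Lipschitz $\varphi$, the function $W(\cdot,\varphi)$ extends to a $C^\infty$ function on $[2,\infty)$. On each interval $[2,c_1]$,*

$$|\partial_c^jW(c,\varphi)|\le C_j(1+\|\varphi\|)^{12j}.\tag{4}$$

*Moreover $W(2,\varphi)=\mathbb E\exp\{-\lambda_*\int_De^\varphi dm'\}$ for a constant $\lambda_*>0$.*

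The substance of the theorem lies at $c=2$. Since $1-\beta\simeq\sqrt{c-2}$, a generic smooth function of $\beta$ would have a square-root singularity there. As $c=2\cosh\ln\beta$, the theorem gives

$$(\beta\partial_\beta)^n\,G(\beta+1/\beta,x)\big|_{\beta=1^-}=0\qquad\text{for every odd }n.\tag{5}$$

These are the identities which Fyodorov, Le Doussal and Rosso [4] deduced from the exact duality of the circular model. In particular, the profile approaches its frozen form with an error $O((1-\beta)^2)$.

**Theorem 2.** *In the same generality:*

*(a) For $n\ge2$ let $\kappa_n$ be the $n$th cumulant of $F_\beta$. Then $(-1)^n\kappa_n+(n-1)!\,\zeta(n)\beta^{-n}$ is a $C^\infty$ function of $c\in[2,\infty)$. In particular*

$$\partial_\beta\kappa_n|_{\beta=1^-}=(-1)^nn!\,\zeta(n),\qquad \partial_\beta\mathrm{Var}\,F_\beta|_{\beta=1^-}=\pi^2/3 .$$

*(b) The disorder-averaged Gibbs mean of any Lipschitz observable is a $C^\infty$ function of $c\in[2,\infty)$.*

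*(c) The function $\mathbb E\ln Z_\beta(Y)-\ln(1-\beta)$ is $C^\infty$ on $0<\beta\le1$.*

Section 2 introduces an auxiliary model built from $c$ alone. Section 3 shows that it reproduces $W$ with very high accuracy, and Section 4 deduces both theorems.

## 2. An auxiliary model depending only on the front velocity

Fix $\beta_0\in(0,1)$, put $c_1=\beta_0+1/\beta_0$, and let $\beta\in[\beta_0,1)$. Constants $C,\delta>0$ may depend on $N,D,\beta_0$ and may change from line to line. Set

$$\varepsilon=1/\beta-\beta=\sqrt{c^2-4}.$$

By the quoted convergence and continuity in $\beta$, the variables $\ln(m_\beta(D)/\varepsilon)$ are tight. Hence, for some constant $y_0>0$,

$$C^{-1}\le\varepsilon e^{\beta x_\beta}\le C,\qquad W(c,y_0)\le1/8 .\tag{6}$$

Take a large integer $L$, unrelated to the size of $D$, and set

$$\Delta=L^2,\quad u=L^4,\quad z=L^5,\quad T=L^{12}.$$

In Sections 2 and 3 we assume $\|\varphi\|\le L$ and $\varepsilon\ge e^{-L}$, with $\varphi$ extended to $\mathbb R^N$ without increasing its norm. A quantity $O(e^{-\delta L^2})$ is called *negligible* and denoted $o_L$. It remains negligible after multiplication by $e^{CL}$.

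### 2.1. Definition and first moments

Introduce the height in the moving frame, $h_t(x)=\varphi(x)+X_t(x)-ct$, so that $Z:=Z_\beta(\varphi)=\lim_t\int_De^{\beta h_t+t}dx$. Define

$$a_t(x)=\int_0^te^{-(h_s(x)+z+\Delta)}ds,\qquad A=e^{-\beta(z+\Delta)}\int_Ddx\int_0^\infty\frac{e^t\,dt}{(1+a_t(x))^2}.\tag{7}$$

Thus $A$ counts the cells of all scales, and smoothly discards those whose height has fallen below $-z-\Delta$. Apart from its constant prefactor, it involves $c$ and not $\beta$. Let $A_T$ be the part of $A$ with $t\le T$. Directly from the definitions we have:

**(M)** Raising $h$ everywhere by amounts between $0$ and $r$ multiplies $Z$, $A$, $A_T$, and their contributions from any subset of $D$, by factors between $1$ and $e^{2r}$.

For $x\in D$ and $t\in[0,\infty]$, define the field *rooted at $x$ up to time $t$*:

$$h^{x,t}_s(y)=h_s(y)+2\beta\int_0^{s\wedge t}k\big((y-x)/\ell_r\big)dr .$$

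Let $Z^{x,t},A^{x,t}$ be the corresponding functionals. The height at the root, $b_s=h_s^{x,\infty}(x)$, is a Brownian motion with variance $2s$ and drift $-\varepsilon$. Let $a_t$ now be computed from $b$, and put $\rho_t=\dot a_t^{\,\beta}(1+a_t)^{-2}$. For bounded $J$,

$$\mathbb E[Z\,J(Z,A)]=\int_De^{\beta\varphi(x)}\,\mathbb E\,J(Z^{x,\infty},A^{x,\infty})\,dx,\tag{8}$$

$$\mathbb E[A\,J(Z,A)]=\int_De^{\beta\varphi(x)}\,\mathbb E\int_0^\infty\rho_t\,J(Z^{x,t},A^{x,t})\,dt\,dx.\tag{9}$$

The first formula is the standard description of the rooted chaos measure [5]. The second is the Cameron–Martin formula for the density $e^{\beta X_t(x)-\beta^2t}=e^{\beta(h_t(x)-\varphi(x))+t}$.

The weight $\rho_t$ is controlled by $\Lambda=\int_0^\infty\dot a_t^{\,\beta}(1+a_t)^{-3/2}dt$. We claim that, for any initial values $b_0\le L$ and $a_0\ge0$,

$$\mathbb E\Lambda^2\le e^{CL}.\tag{10}$$

Since $\dot a^\beta\le1+\dot a$, we have $\Lambda\le2+\int_0^\infty(1+a_t)^{-3/2}dt$. Jensen's inequality gives $\ln a_t\ge-\int_{t-1}^tb_s\,ds-z-\Delta$. For $t\ge Cz/\varepsilon$, the right-hand side is Gaussian with mean at least $3\varepsilon t/4$ and variance at most $2t$. Hence

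$$\mathbb E(1+a_t)^{-3}\le e^{-3\varepsilon t/2}+e^{-\varepsilon^2t/64}.$$

Minkowski's inequality now gives $\|\Lambda\|_2\le Cz\varepsilon^{-2}$, which proves (10). In particular $\mathbb EZ,\ \mathbb EA\le e^{CL}$.

### 2.2. Late times do not matter

We show that

$$\mathbb Ee^{-\nu A_T}=\mathbb Ee^{-\nu A}+o_L,\qquad0\le\nu\le e^{2L}.\tag{11}$$

Let $\mathcal E$ be the event that $h_t(x)\le L^3$ for all $x\in D$ and $t\le T$. Let $D'$ be the unit neighbourhood of $D$. Outside an event of negligible probability, both of the following hold:

- The martingale $\int_{D'}e^{\beta h_t+t}dx$ never exceeds $e^{L^2}$, by Doob's inequality.
- We have $\ell_t|\nabla h_t|\le T$ on $D'$ for all $t\le T$, by (A1) and a union bound over $Ce^T$ cells.

If also $h_t(x)>L^3$, the ball $B(x,\ell_t/T)$ would contribute at least $\delta T^{-N}e^{\beta(L^3-1)}>e^{L^2}$ to the martingale. Therefore $\mathbb P(\mathcal E^c)=o_L$.

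On $\mathcal E$, Cameron–Martin gives

$$\mathbb E[(A-A_T)1_{\mathcal E}]\le\int_De^{\beta\varphi}\,\mathbb E\big[1_{\{\max_{s\le T}b_s\le L^3\}}(1+a_T)^{-1/2}\Lambda\big]dx .$$

Starting below $L^3$, the path $b$ reaches $-3z$ within time $z^2$ with probability at least $\delta$. Since $T=L^2z^2$, it has negligible probability of staying below $L^3$ and failing to reach $-3z$ by time $T-1$. Having reached $-3z$, it stays below $-2z$ for one unit of time, except with negligible probability. In that case $a_T\ge e^{z-\Delta}$. By Cauchy–Schwarz and (10), the last display is negligible, and (11) follows.

## 3. Comparison of the two models

Consider the mixture

$$\Xi=\lambda Z+\nu A,\qquad f_\varphi(\lambda,\nu)=\mathbb Ee^{-\Xi}.$$

The two couplings turn out to act in the same way, up to a factor which does not depend on $\varphi$. Precisely, for $0<\lambda,\nu\le e^{2L}$ we prove

$$-\partial_\lambda f_\varphi=\Theta_1R_\varphi+o_L,\qquad-\partial_\nu f_\varphi=\Theta_2R_\varphi+o_L .\tag{12}$$

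Here $R_\varphi$ is the same in both equations. The functions $\Theta_i(\lambda,\nu)$ are continuous and **independent of $\varphi$**, and

$$0\le\Theta_1\le1,\qquad\Theta_2\ge\delta L^{-8}.\tag{13}$$

### 3.1. Factorisation at a first passage time

The two derivatives are given by (8) and (9) with $J=e^{-\Xi}$. Roots within $2\ell_u$ of $\partial D$ occupy a negligible volume and can be dropped. Fix any other root $x$, and let $\tau$ be the first time that $b$ hits $-z$. Let $\mathcal G$ be the $\mathcal F_\tau$-measurable event

$$u\le\tau\le e^{\beta_0\Delta/2},\qquad \ell_s|\nabla h_s^{x,\infty}(y)|\le L^2\quad\text{for }s\le\tau,\ |y-x|\le2\ell_s .$$

Its complement has negligible probability:

- A Gaussian bound gives $\mathbb P(\tau<u)\le e^{-\delta L^6}$.
- The reflection principle gives $\mathbb P(\tau>n)\le Cz/\sqrt n$, since the drift is negative.
- By (A1), the gradient condition fails before time $e^{\beta_0\Delta/2}$ with probability at most $Ce^{\beta_0\Delta/2-\delta L^4}$. The function $\varphi$ and the deterministic shift add only $L+C$ to the scaled gradient.

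By (10) and Cauchy–Schwarz we may restrict both (8) and (9) to $\mathcal G$. On this event $\int_0^\tau\rho_t\,dt\le\tau e^{-\beta\Delta}=o_L$. It therefore suffices to consider fields rooted up to time $\tau+t$, with $t\in[0,\infty]$. Denote the corresponding mixture by $\Xi^t$.

Write $y=x+\ell_\tau w$, so that $e^\tau dy=dw$. In this coordinate the increments of $X$ after $\tau$ form a copy $\tilde X$ of $X$, independent of $\mathcal F_\tau$. The height $\hat h(w)$ at time $\tau$ satisfies

$$|\hat h(w)+z|\le L^2|w|\qquad(|w|\le2),$$

and the ball $|w|\le2$ lies inside $D$. Split $\Xi^t$ into three contributions.

*Outer region, $|w|>2$.* The shift after time $\tau$ vanishes here. The contribution $\Xi_{\rm out}$ therefore does not depend on $t$. It is a function of $\mathcal F_\tau$ and of $\tilde X$ on $|w|>2$.

*Buffer, $\ell_u<|w|\le2$.* Here the shift after time $\tau$ is at most $2u$. By (M), $\Xi^t_{\rm buf}\le e^{4u}\Xi^0_{\rm buf}$ for all $t$. The times before $\tau$ contribute at most $Ce^{-\beta(z+\Delta)}$ to $A$. Treating later times by (9) and (10), we find

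$$\mathbb E[\Xi^0_{\rm buf}\mid\mathcal F_\tau]\le e^{CL}\Big(e^{-\beta z}+\int_{|w|\le2}e^{\beta\hat h(w)}dw\Big)\le e^{-\beta z+CL^2}.\tag{14}$$

Since $z\gg u$, the expectation of $1_{\mathcal G}\min(1,\sup_t\Xi^t_{\rm buf})$ is negligible. By (10) and Cauchy–Schwarz, the buffer can be deleted from both (8) and (9).

*Core, $|w|\le\ell_u$.* For all $s\le\tau$, the height at such a point differs from $b_s$ by at most $L^2\ell_u=o_L$. Hence $a_\tau(y)\le2\tau e^{-\Delta}=o_L$ and $\hat h=-z+o_L$. Uniformly in $t$, it follows that

$$\Xi^t_{\rm core}=(1+o_L)\tilde\Xi^t+o_L,\qquad\rho_{\tau+t}=(1+o_L)\tilde\rho_t .$$

The tilded quantities are built from $\tilde X$, for the domain $B(0,\ell_u)$, the constant function $\varphi\equiv-z$, and the root $0$. The additive error accounts for the part of $A$ before time $\tau$. A relative error $o_L$ in $v\in[0,\infty]$ changes $e^{-v}$ by $o_L$, so we may use the tilded quantities in (8) and (9).

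These quantities depend only on $\tilde X$ in $|w|\le1$. By the finite range of $k$, they are independent of $(1_{\mathcal G},\Xi_{\rm out})$. This proves (12), with

$$R_\varphi=\int e^{\beta\varphi(x)}\,\mathbb E[1_{\mathcal G}e^{-\Xi_{\rm out}}]\,dx,\qquad\Theta_1=\mathbb Ee^{-\tilde\Xi^\infty},\qquad\Theta_2=\mathbb E\int_0^\infty\tilde\rho_t\,e^{-\tilde\Xi^t}dt ,$$

where the first integral runs over the retained roots. Continuity for $\lambda,\nu>0$ follows by dominated convergence.

It remains to bound $\Theta_2$ from below. For $t\le u+1$ we have $\tilde\Xi^t\le e^{4(u+1)}\tilde\Xi^0$, whose mean is negligible as in (14). Thus

$$\Theta_2\ge\mathbb E\int_0^{u+1}\tilde\rho_t\,dt-o_L .$$

With probability at least $\delta$, the root height falls by $\Delta$ before time $u=\Delta^2$, and then stays within distance $1$ of that level for a unit of time. During that unit $\dot a\ge e^{-1}$ and $a\le u+e$, so $\tilde\rho\ge\delta u^{-2}$. This proves (13).

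### 3.2. Exchanging one coupling for the other

Put $\lambda_0=e^{\beta x_\beta}$, which is at most $Ce^L$ by (6). Solve

$$\frac{d\nu}{d\lambda}=-\frac{\Theta_1}{\Theta_2},\qquad\nu(\lambda_0)=e^{-L^2},$$

with $\lambda$ decreasing to $0$. The right-hand side is continuous and lies in $[-CL^8,0]$. By Peano's theorem a solution exists, stays in $[e^{-L^2},e^{2L}]$, and has a limit $\nu_0$.

Along this curve the terms containing $R_\varphi$ cancel, so $df_\varphi/d\lambda=o_L$. Also $f_\varphi(\lambda_0,e^{-L^2})=W(c,\varphi)+o_L$, because $\mathbb EA\le e^{CL}$. Together with (11), this gives

$$W(c,\varphi)=\mathbb Ee^{-\nu_0A_T}+o_L\qquad\text{for all }\|\varphi\|\le L,\tag{15}$$

with one number $\nu_0$ for all $\varphi$. We know nothing about the regularity of $\nu_0$ in $\beta$. The normalisation $W(c,0)=1/2$ will now eliminate it.

## 4. Smooth dependence on the front velocity

We use repeatedly the Landau–Kolmogorov inequality on a fixed compact interval:

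$$\|g^{(j)}\|_\infty\le C_n\|g\|_\infty^{1-j/n}\|g\|_{C^n}^{j/n},\qquad j\le n.\tag{16}$$

### 4.1. The generating functional

Define

$$B=\int_Ddx\int_0^T\frac{e^t\,dt}{(1+a_t(x))^2},\qquad\Phi(c,\xi;\varphi)=\mathbb E\exp\{-e^\xi B\}.$$

Let $c$ be complex, with $|\mathrm{Im}\,c|<\pi/(8T)$. The integrand defining $a_t$ has argument $s\,\mathrm{Im}\,c$. Hence $|\arg(1+a_t)|\le\pi/8$ and $|\arg B|\le\pi/4$. Consequently, **$\Phi$ is holomorphic and $|\Phi|\le1$** when $|\mathrm{Im}\,c|<\pi/(8T)$ and $|\mathrm{Im}\,\xi|<\pi/4$. By Cauchy's estimates, its derivatives in the variables $(Tc,\xi)$ are bounded at real points, uniformly in $L$ and $\varphi$.

For $c\in[2,c_1]$, let $\xi_L(c)$ be the unique real solution of $\Phi(c,\xi;0)=1/2$. Set

$$W_L(c,\varphi)=\Phi(c,\xi_L(c);\varphi).$$

Suppose first that $\varepsilon\ge e^{-L}$, and put $\xi_0=\ln\nu_0-\beta(z+\Delta)$. By (15), (M) and (6),

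$$\Phi(c,\xi_0;0)=\tfrac12+o_L,\qquad\Phi(c,\xi_0+2y_0;0)\le\Phi(c,\xi_0;y_0)\le\tfrac18+o_L .$$

Since $\Phi$ is convex in $e^\xi$, this implies

$$-\partial_\xi\Phi(c,\xi_0;0)\ge\frac1{4(e^{2y_0}-1)}.$$

The bound on $\partial_\xi^2\Phi$ then gives $\xi_L(c)=\xi_0+o_L$. Therefore

$$W_L(c,\varphi)=W(c,\varphi)+o_L\qquad(\varepsilon\ge e^{-L},\ \|\varphi\|\le L).\tag{17}$$

The remaining values of $c$ fill an interval of length at most $e^{-2L}$. Across it, $\Phi$ and $\partial_\xi\Phi$ change by $O(Te^{-2L})$. Thus $-\partial_\xi\Phi(c,\xi_L(c);0)\ge\delta$ on all of $[2,c_1]$.

Apply the holomorphic implicit function theorem in the variables $(Tc,\xi)$. It extends $\xi_L$ to a disc of radius $\delta/T$ about each point of $[2,c_1]$, with $|\mathrm{Im}\,\xi_L|<\pi/4$. On these discs $|W_L|\le1$, and so

$$|\partial_c^jW_L|\le C_jL^{12j}\quad\text{on }[2,c_1].\tag{18}$$

Consider $g_L=W_{L+1}-W_L$ for $L\ge\|\varphi\|$. By (17), it is negligible where $\varepsilon\ge e^{-L}$. By (18) with $j=1$, it is $O(L^{12}e^{-2L})$ on the remaining interval. So $\|g_L\|_\infty\le Ce^{-L}$, and (16) with $n=2j$ gives

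$$\|\partial_c^jg_L\|_\infty\le C_je^{-L/2}L^{12j}.$$

These bounds are summable. Hence $W_L$ converges in $C^\infty([2,c_1])$, and by (17) its limit equals $W$ at every $c>2$. Starting the sum at $L=\lceil\|\varphi\|\rceil+C$ gives (4).

Finally, the critical chaos almost surely does not charge $\partial D$. Hence $Z_\beta(\varphi)/(1-\beta)\to\int_De^\varphi dm'$ in probability. The normalisation then forces $(1-\beta)e^{\beta x_\beta}$ to converge to a constant $\lambda_*>0$, which identifies $W(2,\varphi)$. Since $\beta_0$ was arbitrary, Theorem 1 is proved.

### 4.2. Cumulants and thermal averages

Let $\Gamma$ be an independent standard Gumbel variable. Then $G(c,\cdot)$ is the distribution function of

$$\hat y=x_\beta-F_\beta+\Gamma/\beta .\tag{19}$$

By (4), $|\partial_c^jG(c,x)|\le C_j(1+|x|)^{12j}$. By (6) and Appendix B, $|G(c,x)-1_{x>0}|\le Ce^{-\delta|x|}$ uniformly in $c\in[2,c_1]$. Inequality (16) shows that every $c$-derivative of $G$ decays exponentially in $|x|$.

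All moments of $\hat y$ are therefore smooth functions of $c\in[2,c_1]$. For $n\geq2$, the $n$th cumulant of $\Gamma$ is $(n-1)!\,\zeta(n)$. This proves Theorem 2(a), the stated slopes following from $c'(1)=0$.

For (b), let $O$ be a Lipschitz observable. Let $E(c,s)$ be the mean of $\hat y$ with $Y$ replaced by $Y+sO$, for $|s|\le1$. Its $c$-derivatives are bounded uniformly in $s$, by the preceding argument. Its $n$th derivative in $s$ is $\beta^{n-1}$ times the averaged $n$th thermal cumulant of $O$, and is also bounded.

A function on a rectangle with all pure derivatives bounded is smooth up to the boundary. (Extend it by a reflection of high order, cut it off, and estimate its Fourier transform.) Hence $\partial_sE(c,0)$, the averaged Gibbs mean of $O$, is smooth in $c$.

### 4.3. The mean free energy

By (19),

$$\mathbb E\ln Z_\beta(Y)=\beta\,\mathbb E\hat y-\gamma_E-\beta x_\beta ,$$

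where $\gamma_E$ is Euler's constant. In view of (6), it suffices to show that $\varepsilon e^{\beta x_\beta}$ is smooth in $\beta$ up to $\beta=1$.

Take $\varphi=0$, put $\psi(v)=(1-e^{-v})/v$, and define

$$q(y)=\mathbb E[Z\,\psi(e^{-\beta y}Z)].$$

This function increases from $0$ to $|D|$. Both $\psi(v)$ and $\psi(e^v)$ are $1$-Lipschitz in $v$.

Let $m^*$ be the chaos rooted at $0$, and put $Q_s(y)=\mathbb E\psi\big(e^{-\beta y}m^*(B(0,\ell_s))\big)$. In (8), the rooted mass outside $B(x,\ell_s)$ has mean at most $e^{2s}|D|$. Roots within $\ell_s$ of $\partial D$ occupy volume $O(\ell_s)$. Therefore

$$q(y)=|D|Q_s(y)+O(e^{2s-\beta y}+\ell_s).$$

Next restart the field at time $1$. The oscillation of the height at that time over $B(0,\ell_{s+1})$ has mean $O(\ell_s)$. Hence

$$Q_{s+1}(y)=\mathbb EQ_s(y-b_1)+O(\ell_s),$$

where $b_1$ is Gaussian with mean $-\varepsilon$ and variance $2$. Set $r(y)=q(y)-\mathbb Eq(y-b_1)$. Choosing $s=\beta y/4$ when $y\ge0$, and using boundedness of $q$ when $y<0$, we get

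$$|r(y)|\le Ce^{-\delta_1y},\qquad\int_{\mathbb R}r\,dy=|D|\,\mathbb Eb_1=-\varepsilon|D|,\tag{20}$$

with $\delta_1=\beta_0/(4N)$.

Now put $w(c,y)=1-W(c,-y)$ and, with $\mathcal N$ standard normal,

$$\varrho(c,y)=w(c,y)-e\,\mathbb E\,w(c,y+c+\sqrt2\,\mathcal N).$$

We have $q(y-x_\beta)=e^{\beta(y-x_\beta)}w(c,y)$. A Gaussian change of measure then gives $r(y-x_\beta)=e^{\beta(y-x_\beta)}\varrho(c,y)$. Thus (20) and (6) imply

$$\varepsilon e^{\beta x_\beta}|D|=-\int_{\mathbb R}e^{\beta y}\varrho(c,y)\,dy,\qquad|\varrho(c,y)|\le C\varepsilon^{-C}e^{-(\beta+\delta_1)y}.\tag{21}$$

By (4), every $c$-derivative of $\varrho$ grows at most polynomially in $|y|$. We can therefore differentiate the part $y<0$ of the integral freely.

For $y\to+\infty$ we work on the interval $\beta\in[1-\delta_1/8,1]$. Short intervals away from $1$ are treated identically, without the following extrapolation. For small $\eta>0$, (21) gives

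$$|\varrho(c,y)|\le Ce^{-(1+3\delta_1/4)y}\qquad\text{when }c-2\ge e^{-\eta y}.$$

For smaller $c$, use Lagrange extrapolation from the nodes $2+ie^{-\eta y}$, $i=1,\dots,n$. Its coefficients are bounded, and its remainder is $O(e^{-n\eta y}(1+y)^{12n})$. Taking $n\eta>3$ extends the bound to $c=2$.

Inequality (16), with $n$ large, now yields $|\partial_c^j\varrho|\le C_je^{-(1+\delta_1/2)y}$. The integral in (21) is therefore smooth in $\beta$ up to $1$. This proves Theorem 2(c).

The result also refines the typical multifractal exponents of [1]. Let $P_q$ be the participation ratio of order $q>0$, with volume counted in cells $e^{-t}$. For $\beta<1$ and $q\beta<1$,

$$\mathbb E\ln P_q=-(q-1)(1-q\beta^2)\,t+\ln(1-q\beta)-q\ln(1-\beta)+S(q\beta)-qS(\beta)+o(1)$$

as $t\to\infty$, where $S$ is smooth on $(0,1]$. The passage to the limit is justified because the normalised partition function is a martingale closed by $Z_\beta(Y)$, whose logarithm is integrable.

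## 5. Summary, historical background and open questions

The shifted generating function of the Euclidean problem depends smoothly on the velocity of the travelling wave, all the way to the freezing point. On the other side of the transition, Madaule, Rhodes and Vargas [9] proved, on a cube and for smooth $\varphi$, that the limiting functional at every $\beta>1$ is a shift of the critical one. The two phases are thus described by one smooth family $W(c,\cdot)$, with $c=\beta+1/\beta$ above $T_c$ and $c=2$ below it.

Duality was discovered in [4], starting from the circular solution of Fyodorov and Bouchaud [10]. Its relation to freezing and its consequences for Gibbs averages were developed in [11]. Rigorous exact formulas displaying it are known for special kernels on the circle, the interval and the two-dimensional sphere [12]. They rely on conformal field theory.

For general kernels and dimensions, the closest earlier result is the convergence of $m_\beta/(1-\beta)$, due to Aru, Powell and Sepúlveda [13] for the free field and extended in [6–8]. That is continuity of $W$ at $c=2$, the zeroth order of Theorem 1. Related fluctuations for branching Brownian motion are studied in [14]. I know of no earlier proof of even the first identity in (5) for $N\ge3$.

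Several ingredients of the argument have a history. Counting particles on a line moving with velocity $c$ is Neveu's construction for branching Brownian motion [15]. Localising the mass around a root underlies the tail estimates of [16]. Deducing smoothness from fast analytic approximation is a classical idea of Bernstein. The steps added here are the functional (7), which is holomorphic in $c$, and the exchange of couplings in Section 3.

We have proved duality to all orders at $\beta_c$, but not analyticity in $c$. If the profile has an analytic continuation through $\beta=1$, then (5) forces it to be exactly self-dual. The existence of that continuation is not settled here. Our constants are also not uniform as $N\to\infty$.

## Appendix A. Facts about the Gaussian field

The field (2) has independent increments in $t$, and its values on two sets at distance at least $1$ are independent. For a finite stopping time $\tau$, the field $(X_{\tau+s}-X_\tau)(x+\ell_\tau w)$ is a copy of $X_s(w)$ independent of $\mathcal F_\tau$.

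The variances of $\ell_t\nabla X_t$ and $\ell_t^2\nabla^2X_t$ are bounded uniformly in $t$. The time increments of $\ell_t\nabla X_t$ have variance $O(|t-s|)$. The Dudley and Borell inequalities therefore give, uniformly in $x$ and $j\ge0$,

$$\mathbb P\Big(\sup_{j\le t\le j+1,\ |y-x|\le2\ell_j}\ell_t|\nabla X_t(y)|>r\Big)\le Ce^{-\delta r^2}.\tag{A1}$$

We next reduce (1) to (2), by a variant of the decompositions in [6,17]. Write $K(g)$ for the quadratic form of a kernel $K$, and let $K^{>t}$ be the covariance of $X_\infty-X_t$. Its Fourier symbol is

$$c_N|\xi|^{-N}\big[1-\chi(\ell_t\xi)\big],\qquad\chi(\xi)=\frac{\int_{|\eta|>|\xi|}\hat\theta^2}{\int\hat\theta^2}\asymp(1+|\xi|)^{-2N-9},$$

the last estimate coming from the Bessel asymptotics of $\hat\theta$.

Choose a smooth positive $\sigma$ equal to $c_N|\xi|^{-N}$ for $|\xi|\ge1$. For $g$ supported in $\bar D$ we have $K(g)=\int\sigma|\hat g|^2+f_1(g)$, with $f_1$ a smooth kernel. The Sobolev norms $\|g\|_t^2=\int\sigma(\xi)\chi(\ell_t\xi)|\hat g|^2$ increase with $t$, and

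$$(K-K^{>t})(g)=\|g\|_t^2+f_1(g)+O(\ell_t^N)\|g\|_0^2 .$$

Suppose this were negative for some $g_n$ and $t_n\to\infty$, normalised by $\|g_n\|_{t_n}=1$. Take a weak limit $g$ in the norm $\|\cdot\|_0$. Compactness of $f_1$ gives $f_1(g)\le-1$, and lower semicontinuity gives $\int\sigma|\hat g|^2\le1$. Then $g\ne0$ and $K(g)\le0$, contradicting non-degeneracy.

Hence $K-K^{>t_0}$ is positive definite on $\bar D$ for some $t_0$. It has the regularity of $k\in C^{2N+8}$, because

$$K^{>0}(x)+2N\ln|x|=\text{const}+2N\int_0^1\frac{1-k(vx)}v\,dv .$$

It is therefore the covariance of a Lipschitz Gaussian field $Y$. Taking $\ell_{t_0}$ as the unit of length gives the representation used in Section 1.

## Appendix B. Uniform tails of the partition function

We show that, uniformly in $\beta\in[\beta_0,1)$,

$$\mathbb P\big(|\ln(m_\beta(D)/\varepsilon)|>y\big)\le Ce^{-\delta y}.$$

Take $y$ large and $t=y/32$. Cover $D$ by $Ce^t$ balls of radius $\ell_t$. By (A1) and a union bound, $\sup_D|X_t|\le y/4$ except with probability $Ce^{-\delta y}$.

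The domain also contains $n\ge\delta e^t$ balls of radius $\ell_t$ at mutual distances at least $\ell_t$. When $\sup_D|X_t|\le y/4$, scaling gives

$$m_\beta(D)\ge e^{-y/2}\max_{i\le n}J_i,$$

where the $J_i$ are independent copies of $m_\beta(B(0,1))$. The variables $\ln(J_i/\varepsilon)$ are tight in $\beta$, as in Section 2.

For the lower tail, tightness gives $\mathbb P(J_1/\varepsilon<e^{-y/2})\le1/2$. Hence $\mathbb P(m_\beta(D)/\varepsilon<e^{-y})\le2^{-n}+Ce^{-\delta y}$.

For the upper tail, tightness gives $\mathbb P(m_\beta(D)/\varepsilon>e^{y/2})\le1/4$. The same inequality then implies $\mathbb P(\max_iJ_i/\varepsilon>e^y)\le1/2$. By independence, $\mathbb P(J_1/\varepsilon>e^y)\le1/n\le Ce^{-y/32}$. Covering $D$ by finitely many unit balls completes the proof.
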